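# On $g$-tame incidence algebras and simply connected algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite posets whose incidence algebras have dense $g$-vector fans. Børve, Grevstad and Rundsveen conjectured that these are just the posets of finite or tame representation type. We show that there are exactly 29 connected counterexamples, each with 7, 8 or 9 elements. We also construct a wild simply connected algebra with dense $g$-vector fan. Thus, $\tau$-tilting theory detects representation-finiteness of simply connected algebras, but it does not detect their tameness.

**Keywords.** $g$-vector fans, $g$-tame algebras, incidence algebras, simply connected algebras.

## 1. Introduction

Throughout, algebras are basic and finite-dimensional over an algebraically closed field $K$, and modules are finite-dimensional representations of the bound quiver. We count representation-finite algebras as tame.

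The $g$-vectors of the two-term silting complexes over an algebra $A$, or equivalently of its support $\tau$-tilting modules [AIR], span the cones of a fan in $K_0(\operatorname{proj}A)_{\mathbb R}$. The algebra is $\tau$-tilting finite if this fan is finite [DIJ], and it is called *$g$-tame* if this fan is dense. Representation-finite algebras are $\tau$-tilting finite, and tame algebras are $g$-tame by a theorem of Plamondon and Yurikusa [PY]. Local algebras show that neither converse holds in general.

**1.1 Motivations.** Wang [W] proved that the first converse holds for simply connected algebras, as a step towards understanding algebras without multiple arrows, loops and oriented cycles. Børve, Grevstad and Rundsveen [BGR] proved it for the incidence algebra $KP$ of every finite poset $P$. They also obtained the second converse for simply connected posets, and they proposed the following.

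**Conjecture** ([BGR]). An incidence algebra is $g$-tame if and only if it is tame.

They showed that there are few possible counterexamples. In this paper, we settle the conjecture and find all of its counterexamples. We also answer the same question for simply connected algebras.

**1.2 Main results.** For a poset $I$, let $J=I\cup\{a,b\}$ be obtained by adding a least element $a$ and a greatest element $b$. Let $w=w_1\cdots w_r$ be a word in the letters $+$ and $-$ with at least one $-$. We add to the Hasse quiver of $J$ a *tail*
$$b=c_0\ \text{—}\ c_1\ \text{—}\ \cdots\ \text{—}\ c_{r-1}\ \text{—}\ c_r=a,$$
whose $i$-th arrow is $c_{i-1}\to c_i$ if $w_i=+$, and $c_i\to c_{i-1}$ if $w_i=-$. We denote by $A(I,w)$ the algebra given by this quiver and the commutativity relations inside $J$. If $w$ has at least two maximal runs of the letter $-$, then $A(I,w)$ is the incidence algebra of a poset $P(I,w)$.

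We write $(p,q)$ for the disjoint union of two chains with $p$ and $q$ elements, and $N$ for the poset $1<2>3<4$. We call $P(I,w)$ *exceptional* if $I$ and the length $r$ of $w$ appear in the following table.

| $I$ | $r$ | number of posets |
|---|---|---|
| $(1,2)$ | $3,4,5$ | $1+5+16$ |
| $(1,3)$ | $3$ | $1$ |
| $N$ | $3,4$ | $1+5$ |

The count uses that there are $2^r-1-\binom{r+1}{2}$ admissible words of length $r$, and that the Hasse quiver determines $I$ and $w$. The smallest exceptional poset has seven elements and is generated by
$$a<z<b,\qquad a<y_1<y_2<b,\qquad c_1<b,\qquad c_1<c_2,\qquad a<c_2 .$$

Our first main result is the following.

**Theorem 1.1** (Theorem 5.2). *Let $P$ be a connected finite poset. Then $KP$ is both wild and $g$-tame if and only if $P$ is one of the 29 exceptional posets.*

Hence the conjecture is false, but it holds for all connected posets with at least ten elements. Theorem 1.1 follows from [BGR] and a complete description of the $g$-tame posets that are not simply connected. A *subquotient* of $A$ means a quotient algebra of $eAe$ for some idempotent $e$. Garland cycles are defined in Section 3.

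**Theorem 1.2** (Theorem 5.1). *Let $P$ be a connected finite poset which is not simply connected. The following are equivalent.*

1. *$KP$ is $g$-tame.*
2. *$KP$ has no wild hereditary subquotient.*
3. *$P$ is a garland cycle or an exceptional poset.*

The last result shows that Wang's theorem has no analogue for tame algebras.

**Theorem 1.3** (Theorem 5.3). *There is a simply connected algebra with seven simple modules which is wild and $g$-tame.*

The main difficulty is to prove that the fan of a wild algebra is dense. We use a reflection functor that moves an arrow of the tail across the whole interval $J$. It extends the functors of Bernstein, Gelfand and Ponomarev [BGP], and related derived equivalences of posets were studied by Ladkani [La]. Iterating such reflections carries almost every wall to a wall of a tame algebra. Repeated twisting along a one-parameter family is also the idea behind [PY].

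We do not solve the problem of $\tau$-tilting finiteness for arbitrary triangular algebras; see [MP] for the present state of the conjectures behind it.

The paper is organized as follows. Section 2 recalls walls and proves an obstruction to $g$-tameness. Section 3 finds the posets that avoid this obstruction. Section 4 proves that the exceptional posets are $g$-tame. Section 5 completes the proofs.

## 2. Preliminaries

### 2.1 Walls

Let $Q$ be the quiver of $A$. We regard $\theta\in\mathbb R^{Q_0}$ as a linear form on dimension vectors. A module $X$ is *$\theta$-semistable* if $\theta(X)=0$ and $\theta(L)\leqslant0$ for all submodules $L$. The simple objects among the $\theta$-semistable modules are called *$\theta$-stable*. They are *bricks*, that is, their endomorphism algebra is $K$. We put
$$W(A)=\{\theta\mid \text{there is a non-zero $\theta$-semistable $A$-module}\}.$$

**Proposition 2.1** ([As, Theorem 3.17]; see also [BST]). *The complement of the closure of $W(A)$ is the union of the interiors of the maximal cones of the $g$-vector fan. In particular, $A$ is $g$-tame if and only if $W(A)$ is nowhere dense.*

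For a quotient $B$ of $A$, we view $W(B)$ as a subset of $W(A)$, leaving the coordinates at deleted vertices arbitrary. Thus, quotients of $g$-tame algebras are $g$-tame. Duality gives $W(A^{\mathrm{op}})=-W(A)$.

**Proposition 2.2** ([PY]). *Every tame algebra is $g$-tame.*

### 2.2 Tame and wild algebras

A triangular algebra is *simply connected* if each of its presentations has trivial fundamental group [AS]. It is *strongly simply connected* if every connected convex subcategory is simply connected. An incidence algebra $KP$ is simply connected exactly when the order complex of $P$ is.

Besides path algebras of Dynkin and Euclidean quivers, we need the following tame algebras.

**Proposition 2.3.**

1. ([CB]) *Clannish algebras, in particular gentle algebras, are tame.*
2. ([BPS]) *A strongly simply connected algebra is tame if and only if its Tits form is weakly non-negative.*

We write $T(p,q,s)$ for a star with three arms having $p$, $q$ and $s$ vertices, in any orientation. It is wild if and only if $\frac1{p+1}+\frac1{q+1}+\frac1{s+1}<1$.

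To prove that an algebra $A$ is wild, we use two standard facts. First, $A$ is wild if some subquotient is wild. Second, let $H$ be wild hereditary and let $F:\operatorname{mod}H\to\operatorname{mod}A$ be an exact linear functor. If, apart from finitely many indecomposables, $F$ preserves indecomposability and reflects isomorphism, then $A$ is wild.

### 2.3 An obstruction

The fan of $eAe$ lies in a proper subspace of $K_0(\operatorname{proj}A)_{\mathbb R}$, so the next lemma needs an estimate.

**Lemma 2.4.** *If $A$ has a wild hereditary subquotient, then $A$ is not $g$-tame.*

*Proof.* After replacing $A$ by a quotient, we may assume that $H=eAe$ is wild hereditary. Choose an $H$-module $M$ whose Euler form is $\langle M,M\rangle=-c<0$, and a projective resolution $0\to P^1\to P^0\to M\to0$. We identify $P^0$ and $P^1$ with the corresponding projective $A$-modules. For $f:(P^1)^m\to(P^0)^m$, let $\epsilon(f)$ be the dimension of the cokernel of
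$$\operatorname{End}((P^1)^m)\oplus\operatorname{End}((P^0)^m)\longrightarrow\operatorname{Hom}((P^1)^m,(P^0)^m),\qquad (u,v)\mapsto vf-fu .$$
A general $f$ is injective over $H$, and then $\epsilon(f)=\dim\operatorname{Ext}^1_H(\operatorname{coker}f,\operatorname{coker}f)\geqslant cm^2$. By semicontinuity, $\epsilon(f)\geqslant cm^2$ for every $f$.

Put $g=[P^0]-[P^1]$. Suppose that a rational point $g'$ of the fan satisfies $\|g'-g\|_1\leqslant\eta\leqslant1$. For a suitable $m$, the vector $mg'$ is the class of a two-term presilting complex. We can write
$$mg'=[(P^0)^m\oplus R^0]-[(P^1)^m\oplus R^1],$$
where $R^0\oplus R^1$ has at most $\eta m$ indecomposable summands. The two terms of a minimal presilting complex have no common summand [AIR, Proposition 2.5]. After adding a contractible complex, we therefore obtain a presilting complex
$$f':(P^1)^m\oplus R^1\to(P^0)^m\oplus R^0 .$$

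Let $f$ be its block $(P^1)^m\to(P^0)^m$. The map $(u,v)\mapsto vf'-f'u$ is surjective. The blocks of $u$ and $v$ that involve $R^0$ or $R^1$ form a space of dimension at most $C\eta m^2$, where $C$ is independent of $m$ and $\eta$. Hence $\epsilon(f)\leqslant C\eta m^2$, and so $\eta\geqslant c/C$. Since the cones are rational, a neighbourhood of $g$ misses the fan. $\square$

## 3. Posets that are not simply connected

A *crown* is a poset whose Hasse quiver is a cycle of length $2m\geqslant4$ with alternating orientation. A *cycle of intervals* is obtained from a crown by inserting a poset, possibly empty, between the two ends of each arrow, and adding only the relations forced by transitivity.

Each inserted poset is the ordinal sum of the connected components of its incomparability graph. We call the components with at least two elements *blocks*. A *garland cycle* is a cycle of intervals all of whose blocks have two elements.

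Tame incidence algebras were characterized through their universal covers by Leszczyński [Le], and possible counterexamples to the conjecture were restricted in [BGR]. The arguments of this section use neither result. Note that full subposets of $P$ correspond to the algebras $e(KP)e$.

**Lemma 3.1.** *Let $P$ be connected and not simply connected. If $KP$ has no wild hereditary subquotient, then $P$ is a cycle of intervals.*

*Proof.* Take a shortest closed path in the comparability graph of $P$ that is not null-homotopic. A repeated vertex or a chord would split it into two shorter closed paths, and triangles are null-homotopic. So its vertices form a crown $C$ which is a full subposet.

Let $z\notin C$ be comparable with an element of $C$. Let $D$ and $U$ be the sets of elements of $C$ below and above $z$.

Assume that $U=\varnothing$. If $D$ contains both upper neighbours of a minimal element of $C$, then it contains a subpath of $C$ of length four. This subpath is homotopic to a path of length two through $z$, contrary to minimality. Otherwise, the incidence algebra of $C\cup\{z\}$ is hereditary. Its quiver is connected and properly contains a cycle, so it is wild. Thus $U\ne\varnothing$, and dually $D\neq\varnothing$.

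Every element of $D$ is below every element of $U$, so $|D|,|U|\leqslant2$. If both sets have two elements, then $C=D\cup U$ is null-homotopic. If exactly one has two elements, then $C\cup\{z\}$ is a cycle with one further arrow attached, which is wild hereditary. Hence $D=\{a\}$ and $U=\{b\}$ for an arrow $a\to b$ of $C$.

An element comparable with $z$ is comparable with $a$ or $b$. Since $P$ is connected, every element outside $C$ is therefore of this kind. Finally, let $z<z'$ belong to the arrows $a\to b$ and $a'\to b'$. Then $a<z'$ and $z<b'$, so $a=a'$ and $b=b'$. $\square$

**Proposition 3.2.** *Under the assumptions of Lemma 3.1, $P$ is a garland cycle or an exceptional poset.*

*Proof.* Let $a\to b$ be an arrow of the crown, and let $b\leftarrow a'\to b'$ be the next two arrows. Three pairwise incomparable elements between $a$ and $b$, together with $b,a',b'$, form a tree that properly contains $\widetilde{\mathbb D}_4$. Thus, the incomparability graphs of the blocks have no triangles.

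Suppose that $P$ is not a garland cycle. Then some block $I$ has at least three elements, and so it contains $(1,2)$. We claim that there is no other block. Otherwise, choose an incomparable pair in a second block.

- If both blocks lie on the same arrow of the crown, the five chosen elements form a cycle of length four with one further arrow attached.
- If they lie on different arrows, add to the five elements one of the two components of the crown with these two arrows removed. We obtain a tree properly containing some $\widetilde{\mathbb D}_n$.

Both algebras are wild hereditary, which proves the claim. Hence $P=P(I,w)$, where $w$ has length $r\geqslant3$.

We now use the following subquotients. Let $D\sqcup U$ be a full subposet of $I$ in which $D$ is a lower set, and assume that $D$ and $U$ are disjoint unions of chains. Restrict to $P(D\sqcup U,w)$, and kill the arrows inside $J$ that go from $D\cup\{a\}$ to $U\cup\{b\}$. The result is the path algebra of a tree: it consists of the tail, the chains of $D$ attached at $a$, and the chains of $U$ attached at $b$.

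Taking $D=(2,2)$ and $U=\varnothing$ would give the wild star $T(2,2,r)$. So the incomparability graph $G$ of $I$ has no cycle of length three or four.

If $G$ is a star, then $I=(1,l)$ with $l\geqslant2$. Taking $D=I$ gives $T(1,l,r)$. Hence either $l=2$ and $r\leqslant5$, or $l=3$ and $r=3$.

If $G$ is not a star, it contains an induced path with four vertices. Then $I$ contains $N=\{1<2>3<4\}$, whose incomparability graph is the path $2-4-1-3$. Suppose that $I\neq N$, and choose $t\in I\setminus N$ incomparable with an element of $N$.

If $t$ were incomparable with two elements of $N$, these would be $2$ and $3$, since $G$ has no short cycles. This forces $1<t<4$, which is impossible. So $t$ is incomparable with exactly one element, and by duality we may assume that it is $2$ or $4$. In both cases $t>1$ and $t>3$, and $\{2,4,t\}\cong(1,2)$. Taking $D=\{1,3\}$ and $U=\{2,4,t\}$ gives a tree properly containing some $\widetilde{\mathbb D}_n$, a contradiction.

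Thus $I=N$. Taking $D=\{1,3,4\}$ and $U=\{2\}$ gives $T(1,2,r+1)$, so $r\leqslant4$. $\square$

**Lemma 3.3.** *Garland cycles are tame, and exceptional posets are wild.*

*Proof.* In a garland cycle, collapse each block to a single vertex. We obtain a quiver of type $\widetilde{\mathbb A}$ in which each collapsed vertex has one incoming and one outgoing arrow. At each such vertex, declare the composite of these two arrows to be zero and add an idempotent loop. This defines a clannish algebra.

Splitting the idempotents recovers the Hasse quiver of $P$. The relations say that, for each block, two parallel paths of length two through its two elements have sum zero. Change the sign of all arrows leaving one chosen element of each block. Then these become the commutativity relations of $P$. So $KP$ is tame by Proposition 2.3.

Every exceptional poset has a full subposet $P((1,2),w)$, with block $\{z\}\sqcup\{y_1<y_2\}$. Let $T$ be the tree formed by the tail and the arrows
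$$a\to z',\qquad a\to y_1\to y_2',\qquad z''\to b,\qquad y_2''\to b .$$
It properly contains some $\widetilde{\mathbb D}_n$, so it is wild.

A representation $Z$ of $T$ gives a representation $X$ of $P((1,2),w)$ with $X_z=Z_{z'}\oplus Z_{z''}$ and $X_{y_2}=Z_{y_2'}\oplus Z_{y_2''}$; both paths from $a$ to $b$ act as zero. Let $Z$ be indecomposable and not simple. Then $Z_{z'}$ and $Z_{y_2'}$ are the images of the incoming arrows, and $Z_{z''}$ and $Z_{y_2''}$ are their cokernels. Hence $Z$ is recovered from $X$ by an additive, dimension-preserving functor. So $Z\mapsto X$ preserves indecomposability and reflects isomorphism on these modules. $\square$

## 4. Reflections across an interval

In this section, $(I,r)$ is a pair from the table in Section 1. We allow *every* word $w$ of length $r$ that contains a letter $-$, and we write $A_w=A(I,w)$. For a module $X$ and $s\leqslant t$ in $J$, let $X_{st}:X_s\to X_t$ be the map given by a path inside $J$. Let $\gamma\in A_w$ be the class of the paths from $a$ to $b$ inside $J$.

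### 4.1 Two kinds of quotients

**Lemma 4.1.** *For $1\leqslant i\leqslant r-1$, the algebra $B=A_w/(e_{c_i})$ is tame.*

*Proof.* The algebra $B$ consists of $KJ$ and two paths attached at $a$ and $b$. Every connected convex subposet of $J$ is simply connected, so $B$ is strongly simply connected. We show that its Tits form $q_B$ is non-negative.

Let $q_J$ be the Tits form of $KJ$, and let $\mathbf 1$ be the vector with all entries $1$ on $J$. Counting arrows and minimal relations gives
$$q_J(u+\lambda\mathbf 1)=q_J(u)+\lambda(u_a+u_b)+\lambda^2 .$$
For vectors with $u_b=0$, minimizing over the coordinates in $I$ gives
$$q_J(u)\geqslant\kappa u_a^2,\qquad\text{where }\kappa=\tfrac5{12},\ \tfrac38,\ \tfrac25\ \text{ for }I=(1,2),\ (1,3),\ N. \tag{4.1}$$
Indeed, an arm with $m$ vertices attached at $a$ contributes at least $-\frac{m}{2(m+1)}u_a^2$, with equality for equally spaced entries. This gives the first two values. For $N$, the minimum is $(1-\frac12\ell^TC^{-1}\ell)u_a^2$, where $C$ is the Cartan matrix of type $\mathbb A_4$ and $\ell=(1,-1,1,0)^T$. Here $\ell^TC^{-1}\ell=\frac65$.

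Now let $x$ be a vector with $x_{c_i}=0$. Put $u=x|_J-x_b\mathbf 1$ and $d_j=x_{c_j}-x_{c_{j-1}}$, so that $\sum_jd_j=u_a$. Then
$$q_B(x)=q_J(x|_J)-\tfrac12x_a^2-\tfrac12x_b^2+\tfrac12\sum_{j=1}^rd_j^2=q_J(u)-\tfrac12u_a^2+\tfrac12\sum_{j=1}^rd_j^2 .$$
The right side is at least $(\kappa-\frac12+\frac1{2r})u_a^2$, which is non-negative for every pair in the table. $\square$

The algebra $A_w/(\gamma)$ is wild, by the proof of Lemma 3.3. Its bricks, however, come from tame quotients.

**Lemma 4.2.** *The algebra $A_w/(\gamma)$ is $g$-tame.*

*Proof.* We show that every brick $X$ with $X_{ab}=0$ is a module over one of finitely many tame quotients. Then $W(A_w/(\gamma))$ is a finite union of nowhere dense sets.

**Case $I=(1,l)$.** Restrict $X$ to one of the two maximal chains of $J$, with vertices $a=0,1,\dots,m=b$, and decompose it into interval modules. Suppose that every arrow of the chain acts non-trivially. Let $[0,j]$ be a summand with $j$ maximal. Then $1\leqslant j<m$, because $X_{ab}=0$. There is also a summand $[i,j']$ with $1\leqslant i\leqslant j<j'$. The non-zero map $[i,j']\to[0,j]$ vanishes at $a$ and $b$. It extends by zero to a non-invertible endomorphism of $X$, a contradiction.

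So some arrow in each of the two chains acts as zero. Hence $X$ is a representation of a star $T(1,k,r+l-k)$ with $0\leqslant k\leqslant l$. For $l=2$, $r\leqslant5$ and for $l=3$, $r=3$, these stars are Dynkin or Euclidean.

**Case $I=N$.** The arrows of $J$ are
$$a\to1\to2\to b,\qquad a\to3\to4\to b,\qquad 3\to2 .$$
We use two observations.

(i) *For $t\in I$, we have $X_{at}=0$ or $X_{tb}=0$.* For $x\in X_a$ and $f\in X_b^*$, define $\varphi_s(v)=f(X_{sb}v)\,X_{as}x$ for $s\in I$, and put $\varphi=0$ at all other vertices. Since $X_{ab}=0$, this is an endomorphism of $X$. If both maps in (i) were non-zero, we could choose $x$ and $f$ with $\varphi_t\neq0$, while $\varphi_a=0$ and $X_a\ne0$.

(ii) *If all paths of length two through a vertex $t$ act as zero, then all incoming arrows or all outgoing arrows at $t$ act as zero.* Otherwise, the simple module $S_t$ is both a quotient and a proper submodule of $X$.

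First, assume that $X_{2b}=0$. Then $X_{3b}=0$, so (ii) gives $X_{4b}=0$ or $X_{34}=0$.

- If $X_{4b}=0$, then $X$ is a module over the algebra formed by $J\setminus\{b\}$ and an arm with $r$ vertices attached at $a$. By (4.1), its Tits form is at least $\big(\frac25-\frac r{2(r+1)}\big)x_a^2\geqslant0$, since $r\leqslant4$.
- If $X_{34}=0$, then $X$ is a module over the algebra formed by the commutative square on $a,1,3,2$ and an arm with $r+1$ vertices attached at $a$. The Tits form of the square is at least $\frac12x_a^2$, so the whole form is non-negative.

Both algebras are strongly simply connected, and hence tame. The case $X_{a3}=0$ is dual.

It remains to assume that $X_{2b}\neq0$ and $X_{a3}\neq0$. By (i), we have $X_{a2}=0$ and $X_{3b}=0$. By (ii), one of the two arrows at $1$ acts as zero, and so does one of the two arrows at $4$.

- If $X_{34}=0$, then (ii) at the vertex $3$ gives $X_{32}=0$. So $X$ is a representation of $T(1,2,r+1)$ when $X_{a1}=0$, and of a quiver of type $\widetilde{\mathbb D}$ when $X_{12}=0$. Both are tame.
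- The case $X_{12}=0$ is dual.
- Otherwise, $X_{a1}=0$ and $X_{4b}=0$. The quotient of $A_w$ by these two arrows is defined by the zero relations $a\to3\to2$ and $3\to2\to b$. It is gentle, and hence tame. $\square$

### 4.2 The reflections

We define two operations on words, each with a linear isomorphism $\sigma$ on dimension vectors.

**Tail reflection.** If $w_iw_{i+1}={+-}$, then $v=c_i$ is a sink. Let $w'$ be obtained by exchanging these two letters. The map $\sigma$ replaces $x_{c_i}$ by $x_{c_{i-1}}+x_{c_{i+1}}-x_{c_i}$.

**Interval reflection.** If $w_1=-$, then $b$ is a sink. Let $w'=w_2\cdots w_r{-}$. We define $x'=\sigma(x)$ by
$$x'_t=x_t+x_{c_1}-x_b\quad(t\in J),\qquad x'_{c_i}=x_{c_{i+1}}\quad(0\leqslant i\leqslant r-1).$$
The two formulas agree at $b=c_0$. In this situation, let $E$ be the $A_w$-module which is $K$ on $J\setminus\{a\}$, with identity maps, and zero elsewhere.

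**Proposition 4.3.** *Let $\theta\in W(A_w)$ and put $\theta'=\theta\circ\sigma^{-1}$.*

1. *For a tail reflection at $v$, we have $\theta\in W(A_w/(e_v))$, or $\theta_v=0$, or $\theta'\in W(A_{w'})$.*
2. *For an interval reflection, either $\theta\in W(A_w/(\gamma))$, or both $\theta(E)\leqslant0$ and $\theta'\in W(A_{w'})$.*

*Proof.* Choose a $\theta$-stable module $X$.

(1) Assume that $X_v\neq0$ and $\theta_v\neq0$. Since $S_v$ is a submodule of $X$, we have $\theta_v<0$ and $X\not\cong S_v$. So the map $X_{c_{i-1}}\oplus X_{c_{i+1}}\to X_v$ is surjective. Replacing $X_v$ by its kernel gives a non-zero $A_{w'}$-module $X'$ with $\underline{\dim}X'=\sigma(\underline{\dim}X)$.

For a submodule $L'\subseteq X'$, let $L\subseteq X$ agree with $L'$ away from $v$, and let $L_v$ be the image of $L'_{c_{i-1}}\oplus L'_{c_{i+1}}$. Then $\sigma^{-1}(\underline{\dim}L')=\underline{\dim}L+m\,\underline{\dim}S_v$ for some $m\geqslant0$. Hence $\theta'(L')\leqslant0$, and $X'$ is $\theta'$-semistable.

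(2) Assume that $X_{ab}\neq0$, and choose $x\in X_a$ with $X_{ab}x\neq0$. Since $b$ is a sink, the vectors $X_{at}x$ with $t\in J\setminus\{a\}$ span a submodule of $X$ isomorphic to $E$. Therefore,
$$\theta(Z)\leqslant0\quad\text{for every submodule $Z$ of a direct sum of copies of $E$.}\tag{4.2}$$
In particular, $\theta(E)\leqslant0$.

Write $c=c_1$. We claim that $X_a\oplus X_c\to X_b$ is surjective. If not, choose $0\neq f\in X_b^*$ vanishing on its image. Define $\varphi_t(v)=f(X_{tb}v)\,X_{at}x$ for $t\in J\setminus\{a\}$, and put $\varphi=0$ at all other vertices. This is an endomorphism of $X$ with $\varphi_b\ne0$ and $\varphi_a=0$. It contradicts the fact that $X$ is a brick.

We define an $A_{w'}$-module $X'$ by
$$X'_t=X_t\times_{X_b}X_c\quad(t\in J),\qquad X'_{c_i}=X_{c_{i+1}}\quad(0\leqslant i\leqslant r-1),$$
where $X'_b$ is identified with $X_c$. Let $\pi_t:X'_t\to X_t$ be the projection. The maps inside $J$ are induced by those of $X$. The last arrow of the tail acts by $\pi_a:X'_a\to X_a=X'_{c_{r-1}}$, and the other arrows of the tail act as in $X$. The claim implies that $X_t\oplus X_c\to X_b$ is surjective for every $t\in J$. Hence $\underline{\dim}X'=\sigma(\underline{\dim}X)$, so $X'\ne0$ and $\theta'(X')=0$.

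Let $L'$ be a submodule of $X'$. We define a submodule $L$ of $X$ by
$$L_{c_i}=L'_{c_{i-1}}\quad(1\leqslant i\leqslant r),\qquad L_t=\pi_t(L'_t)+X_{at}(L_a)\quad(t\in J\setminus\{a\}).$$
For $t\in J\setminus\{a\}$, put
$$N_t=\{\eta\in X'_a\mid \pi_a\eta\in L_a,\ X'_{at}\eta\in L'_t\}.$$
The map $\eta\mapsto(X'_{at}\eta,\pi_a\eta)$ identifies $N_t$ with the kernel of the surjection
$$L'_t\oplus L_a\to L_t,\qquad(\xi,v)\mapsto\pi_t\xi-X_{at}v .$$
Indeed, an element of this kernel has the form $((X_{at}v,y),v)$ with $y\in X_c$, and it comes from the unique element $\eta=(v,y)$ of $X'_a$.

The spaces $N_t$ contain $L'_a$ and increase with $t$. Thus, the spaces $Z_t=N_t/L'_a$, with zero at all other vertices, form a submodule $Z$ of $E\otimes_KZ_b$. For $t\in J\setminus\{a\}$, we have
$$\dim L_t+\dim Z_t=\dim L'_t+\dim L_a-\dim L'_a .$$
This says that $\sigma^{-1}(\underline{\dim}L')=\underline{\dim}L+\underline{\dim}Z$. By (4.2), we get $\theta'(L')=\theta(L)+\theta(Z)\leqslant0$. So $X'$ is $\theta'$-semistable. $\square$

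**Theorem 4.4.** *The algebra $A_w$ is $g$-tame.*

*Proof.* Let $\delta$ be the dimension vector with all entries $1$. We first show that $W(A_w)$ is nowhere dense in the half-space $\theta(\delta)>0$.

We perform an infinite sequence of reflections. If the current word starts with $-$, we apply the interval reflection. Otherwise, we move its first letter $-$ one place to the left by a tail reflection. Label the $m$ letters $-$ of $w$, and let the labels move with the letters. These letters cross the interval infinitely often, in cyclic order.

For a vector $x$, attach the number $x_{c_i}-x_{c_{i-1}}$ to the $i$-th letter, and the number $x_t-x_a$ to $t\in J$. These numbers determine $x$ modulo $\delta$. The formulas for $\sigma$ show that they are preserved when they are moved along with the letters. A tail reflection does not change $x_a$. An interval reflection adds to $x_a$ the number attached to the letter that crosses the interval.

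Let $\beta_j$ be the vector for $A_w$ which has become $\underline{\dim}E$ just before the $(j+1)$-st interval reflection. For $\underline{\dim}E$, the coordinate at $a$ is $0$. The letter about to cross carries $-1$, and all other letters carry $0$. This letter has already crossed $\lfloor j/m\rfloor$ times. Hence the coordinate of $\beta_j$ at $a$ is $\lfloor j/m\rfloor$, and the vectors $\beta_j-\lfloor j/m\rfloor\delta$ form a bounded set. It follows that the open sets
$$O_j=\{\theta\mid\theta(\beta_j)>0\}$$
cover the half-space $\theta(\delta)>0$.

Let $\theta\in W(A_w)\cap O_j$, and apply Proposition 4.3 along our sequence. At the $(j+1)$-st interval reflection, the inequality $\theta(E)\leqslant0$ would read $\theta(\beta_j)\leqslant0$, which is false. So at this step or an earlier one, the transform of $\theta$ lies in one of the sets
$$W(A_{w''}/(e_v)),\qquad\{\theta_v=0\},\qquad W(A_{w''}/(\gamma)),$$
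where $w''$ is the current word. These sets are nowhere dense by Lemmas 4.1 and 4.2. Therefore, $W(A_w)\cap O_j$ is contained in a finite union of nowhere dense sets, as required.

Each of our three posets $I$ is self-dual, so $A_w^{\mathrm{op}}$ is the algebra of the reversed word. Since $W(A_w^{\mathrm{op}})=-W(A_w)$, the same conclusion holds in the half-space $\theta(\delta)<0$. Now the statement follows from Proposition 2.1. $\square$

## 5. The main theorems

### 5.1 Incidence algebras

**Theorem 5.1.** *Let $P$ be a connected finite poset which is not simply connected. The following are equivalent.*

1. *$KP$ is $g$-tame.*
2. *$KP$ has no wild hereditary subquotient.*
3. *$P$ is a garland cycle or an exceptional poset.*

*Proof.* Lemma 2.4 gives (1)$\Rightarrow$(2), and Proposition 3.2 gives (2)$\Rightarrow$(3). Garland cycles are $g$-tame by Lemma 3.3 and Proposition 2.2. Exceptional posets are $g$-tame by Theorem 4.4. $\square$

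**Theorem 5.2.** *The incidence algebra of a connected finite poset $P$ is wild and $g$-tame if and only if $P$ is exceptional.*

*Proof.* Exceptional posets are wild by Lemma 3.3 and $g$-tame by Theorem 4.4. Conversely, let $KP$ be wild and $g$-tame. By [BGR], a $g$-tame incidence algebra of a simply connected poset is tame, so $P$ is not simply connected. By Lemma 3.3, it is not a garland cycle. Hence it is exceptional by Theorem 5.1. $\square$

### 5.2 Simply connected algebras

Let $\Lambda$ be given by the arrows
$$1\xrightarrow{\ \lambda\ }a,\qquad 3\longrightarrow2\xrightarrow{\ \rho\ }a,\qquad \alpha,\beta:a\to b,\qquad b\xrightarrow{\ \mu\ }c,\qquad b\xrightarrow{\ \nu\ }d,$$
and the relations
$$\lambda\alpha=\rho\alpha=0,\qquad\beta\mu=0,\qquad(\alpha-\beta)\nu=0,$$
where paths are composed from left to right.

**Theorem 5.3.** *The algebra $\Lambda$ is simply connected, wild and $g$-tame.*

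*Proof.* **Simple connectedness.** In any presentation, the two arrows $a\to b$ form a basis $\alpha',\beta'$ of $K\alpha+K\beta$, and the other arrows change only by scalars. The lines spanned by $\alpha$, $\beta$ and $\alpha-\beta$ are distinct. So one of them is spanned by a combination of $\alpha'$ and $\beta'$ with both coefficients non-zero. The corresponding relation is minimal and makes $\alpha'$ homotopic to $\beta'$. Since these two arrows form the only cycle of the underlying graph, the fundamental group is trivial.

**Wildness.** Consider a representation of the wild star $T(1,2,6)$, with all arrows pointing to the centre $V^0$ and with long arm $V^6\to\cdots\to V^1\to V^0$. Put $X_a=X_b=\bigoplus_{j=0}^6V^j$ and $X_c=X_d=0$. Let $\beta$ act as the identity. Let $\alpha$ act by the maps $V^j\to V^{j-1}$, and by zero on $V^0$. The two short arms give $X_1$ and $X_3\to X_2$, mapping into $V^0$.

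If the representation is indecomposable and $V^0\neq0$, its arm maps are injective. Then $V^0=\ker\alpha$ and $V^j=\ker\alpha\cap\operatorname{im}(\beta^{-1}\alpha)^j$, where $\beta^{-1}\alpha$ is composed as a map. So the representation is recovered additively from $X$. As $\beta^{-1}\alpha$ is nilpotent, no non-zero summand of $X$ is lost in this way. Hence $\Lambda$ is wild.

**$g$-tameness.** Let $X$ be a brick, and let $Y$ be its restriction to the Kronecker quiver on $a,b$. The arrows $\lambda$ and $\rho$ map into $\ker Y_\alpha$. The arrows $\mu$ and $\nu$ factor through $\operatorname{coker}Y_\beta$ and $\operatorname{coker}Y_{\alpha-\beta}$, respectively.

The indecomposable Kronecker modules with $\ker\alpha\neq0$ are the preinjective modules $I_n$, of dimension vector $(n+1,n)$, and the regular modules $R_n$, of dimension vector $(n,n)$, in the tube where $\alpha$ is nilpotent. For each of them, $\ker\alpha$ is one-dimensional, while $\beta$ and $\alpha-\beta$ are surjective. Separating these summands of $Y$ from the others therefore decomposes $X$. So one of the following holds.

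- $X$ is supported on $a,b,c,d$. The corresponding quotient of $\Lambda$ is gentle with respect to the arrows $\beta$ and $\alpha-\beta$. Hence its walls are nowhere dense.
- $X_c=X_d=0$, and $Y$ is a direct sum of modules $I_n$ and $R_n$.

Consider the second case. An endomorphism of $Y$ which vanishes on $\ker Y_\alpha$ extends by zero to $X$, so it must be zero. For $n\geqslant2$, the module $R_n$ has a non-zero endomorphism of this kind. For $m>n$, we have $\dim\operatorname{Hom}(I_m,I_n)\geqslant2$, so some non-zero map $I_m\to I_n$ vanishes on $\ker\alpha$. It follows that $Y=R_1^i\oplus I_n^j$ for some $n$.

We have $\operatorname{Hom}(I_n,R_1)=0$ and $\operatorname{Hom}(R_1,I_n)\cong\ker(I_n)_\alpha$. Thus, $\operatorname{End}Y$ is the algebra of linear endomorphisms of $\ker Y_\alpha$ that preserve the subspace coming from $I_n^j$. The space $\ker Y_\alpha$, this subspace, and the two arms $X_1$ and $X_3\to X_2$ form a representation of the Dynkin star $T(1,1,2)$. It has the same endomorphism algebra as $X$, so it is indecomposable and its dimension is bounded.

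Consequently, $\underline{\dim}X=jn\,\delta_0+v$, where $\delta_0$ is the dimension vector of $R_1$ and $v$ lies in a fixed finite set. The hyperplanes orthogonal to these vectors form a locally finite family outside the hyperplane $\theta(\delta_0)=0$. Their union is nowhere dense, and so is $W(\Lambda)$. $\square$

**Remark 5.4.** There is no such example among strongly simply connected algebras. A wild algebra in that class has a hypercritical convex subcategory [BPS]. This is a wild concealed quotient algebra, and wild concealed algebras are not $g$-tame [BGR]. Thus, simple connectedness suffices for $\tau$-tilting theory to detect finite type [W], while strong simple connectedness suffices for it to detect tame type, and simple connectedness does not.

## References

[AIR] T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory, *Compos. Math.* 150 (2014), 415–452.

[As] S. Asai, The wall-chamber structures of the real Grothendieck groups, *Adv. Math.* 381 (2021), 107615.

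[AS] I. Assem and A. Skowroński, On some classes of simply connected algebras, *Proc. London Math. Soc.* 56 (1988), 417–450.

[BGP] I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, Coxeter functors and Gabriel's theorem, *Russian Math. Surveys* 28 (1973), 17–32.

[BGR] E. D. Børve, J. F. Grevstad and E. S. Rundsveen, $\tau$-tilting finiteness and $g$-tameness: incidence algebras of posets and concealments, arXiv:2407.17965.

[BPS] T. Brüstle, J. A. de la Peña and A. Skowroński, Tame algebras and Tits quadratic forms, *Adv. Math.* 226 (2011), 887–951.

[BST] T. Brüstle, D. Smith and H. Treffinger, Wall and chamber structure for finite-dimensional algebras, *Adv. Math.* 354 (2019), 106746.

[CB] W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, *J. London Math. Soc.* 40 (1989), 9–30.

[DIJ] L. Demonet, O. Iyama and G. Jasso, $\tau$-tilting finite algebras, bricks, and $g$-vectors, *Int. Math. Res. Not.* (2019), 852–892.

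[La] S. Ladkani, Universal derived equivalences of posets, arXiv:0705.0946.

[Le] Z. Leszczyński, Incidence algebras of tame representation type, *Colloq. Math.* 96 (2003), 293–305.

[MP] K. Mousavand and C. Paquette, A proof of the second brick-Brauer–Thrall conjecture for $E$-infinite algebras, arXiv:2609.31417.

[PY] P.-G. Plamondon and T. Yurikusa, Tame algebras have dense $g$-vector fans (with an appendix by B. Keller), *Int. Math. Res. Not.* (2023), 2701–2747.

[W] Q. Wang, On $\tau$-tilting finite simply connected algebras, arXiv:1910.01937.
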